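\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks, linktocpage, citecolor=purple, linkcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\casetitle}[2]{\par\medskip\noindent\textbf{Case (#1)}: \textit{#2}.\quad}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ddiv}{div}

\title{Gonality-tight graphs of small genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

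\begin{document}

\begin{abstract}
A graph is gonality-tight if its second gonality is its first gonality plus one. Fessler--Jensen--Kelsey--Owen asked whether such a graph must have the genus and the gonality sequence of a smooth plane curve, and Dropulji\'c--Len conjectured that it must. We show that the answer is negative, both for finite and for metric graphs. For every $k\geq 5$ we construct a gonality-tight graph of gonality $k$ and genus $\lceil k^2/4\rceil$, and for infinitely many $k$ we construct one of genus less than $\sqrt2\,k^{3/2}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a graph $G$, let $\gon_r(G)$ be the least degree of a divisor whose rank, in the sense of Baker and Norine \cite{BN07}, is at least $r$. These numbers form the gonality sequence of $G$. The sequence is strictly increasing, and the problem of deciding which sequences occur was raised in \cite{ADMYY21}. Following \cite{DL25}, we call $G$ \emph{gonality-tight} if $\gon_2(G)=\gon_1(G)+1$.

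An algebraic curve whose first two gonalities are $k$ and $k+1$ is a smooth plane curve of degree $k+1$. It therefore has genus $\binom k2$, and its whole gonality sequence is known \cite[Section 7]{FJKO24}. Fessler, Jensen, Kelsey and Owen asked whether a gonality-tight graph has the same genus, the same sequence and, in particular, the same third gonality $2k$ \cite[Question 1.3]{FJKO24}. This is the case for complete graphs, by work of Cools and Panizzut \cite{CP17}. Dropulji\'c and Len \cite[Theorems A and B]{DL25} proved it for quasi-banana graphs, which are the gonality-tight graphs whose second gonality is realised by a divisor $v+\sum_{w\in V(G)}w$. Supported by several hundred computed examples, they proposed the following.

\begin{conjecture*}[\cite{DL25}]
If $G$ is gonality-tight and $\gon_1(G)=k$, then:
\begin{enumerate}
\item $G$ has genus $\binom k2$;
\item $G$ has the gonality sequence of a smooth plane curve of degree $k+1$;
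\item every divisor $D$ of degree $k+1$ and rank $2$ satisfies $(k-2)D\sim K_G$, and for $1\leq l\leq k-2$ the class of $lD$ is the only one realising the $\frac{l(l+3)}2$-th gonality.
\end{enumerate}
\end{conjecture*}

We disprove the conjecture for every $k\geq5$.

\begin{maintheorem}\label{thm:A}
For every $k\geq 5$ there is a simple graph $G$ of genus $\lceil k^2/4\rceil$ with
\[
\gon_1(G)=k,\qquad \gon_2(G)=k+1,\qquad \gon_3(G)\leq \left\lfloor \tfrac32(k+1)\right\rfloor .
\]
The same holds for every uniform subdivision of $G$, and for the metric graph obtained by giving each edge of $G$ length $1$.
\end{maintheorem}

For $k\geq5$ we have $\lceil k^2/4\rceil<\binom k2$ and $\lfloor \frac32(k+1)\rfloor<2k$, so Parts (1) and (2) of the conjecture fail. Part (3) fails because $(k-2)D$ and $K_G$ have different degrees. All three parts of \cite[Question 1.3]{FJKO24} thus have a negative answer. The first example, shown in Figure~\ref{fig:prism}, has genus $7$ and gonality sequence $5,6,9,10,11,12,14,15,\ldots$.

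\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1, dot/.style={circle, draw, fill=black, inner sep=1.2pt}]
\foreach \i/\t in {1/90,2/210,3/330}{
  \node[dot] (a\i) at (\t:2.2) {};
  \node[dot] (b\i) at (\t:0.6) {};
  \draw (\t:2.6) circle [radius=0.4];
  \node at (\t:2.55) {$a_{\i}$};
  \draw (a\i)--(b\i);
  \node at ({\t+11}:1.15) {\scriptsize $2$};
}
\draw (b1)--(b2)--(b3)--(b1);
\draw (a1)--(a2)--(a3)--(a1);
\node at (150:1.32) {\scriptsize $1$};
\node at (30:1.32) {\scriptsize $2$};
\node at (270:1.32) {\scriptsize $3$};
\end{tikzpicture}
\caption{A gonality-tight graph of gonality $5$ and genus $7$. The labels are lengths. The inner triangle and the three circles may have any lengths.}
\label{fig:prism}
\end{figure}

One might still hope for the genus of a gonality-tight graph to grow quadratically with its gonality. Our second result rules this out.

\begin{maintheorem}\label{thm:B}
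Let $n>x\geq 2$ be integers with $n$ even. There is a gonality-tight graph of gonality $k=nx-1$ and genus
\[
g=\tfrac12\,nx(n+2x-5)+1 .
\]
Its uniform subdivisions and its metric graph are gonality-tight of gonality $k$ as well. When $n=2x$, the genus satisfies $g<\sqrt2\,k^{3/2}$.
\end{maintheorem}

The conjecture is true for $k\leq3$ (Remark~\ref{rem:small}). We have not been able to decide the one remaining value of $k$, nor whether the conjectured genus survives as an upper bound.

\begin{question}
Does the conjecture hold for $k=4$? Does every gonality-tight graph of gonality $k$ have genus at most $\binom k2$?
\end{question}

A metric graph of gonality $k$ has genus at least $2k-3$ \cite{Bak08}. For metric graphs, the genus in Theorem~\ref{thm:A} is therefore the least possible when $k=5$ or $6$. For large $k$ a gap remains.

\begin{question}
Are there gonality-tight graphs of arbitrarily large gonality $k$ and genus $O(k)$?
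\end{question}

\subsection{Strategy of the proof of the main theorems}

Each example consists of a \emph{core} with small graphs attached at single points. The attached graphs force a divisor of positive rank to gather several chips at each attaching point. The main work is to show that this cannot be done on the core with fewer than $k$ chips. After some preparation in Section~\ref{sec:prelim}, we do this for prisms in Section~\ref{sec:prisms}, and for cores with many layers in Section~\ref{sec:layers}. The theorems are deduced in Section~\ref{sec:proofs}.

The following picture motivates the constructions, although the proofs do not use it. The core behaves like a complete intersection in $\mathbb P^3$, and the attached graphs single out lines that are coplanar but not concurrent. The pencils of planes through these lines meet pairwise without lying in a common net, and the condition of having rank $2$ only detects the pairwise incidences.

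Several ingredients have precedents. Loops attached at three points are a known source of divisors of rank $1$ that do not lift to curves \cite{ABBR15}. For odd $k$, the core in Theorem~\ref{thm:A} is a rook graph $K_2\square K_n$ with unequal edge lengths; the first three gonalities of rook graphs with equal lengths were found by Speeter \cite{Spe}. The fibres in Section~\ref{sec:layers} are modelled on the generalised banana graphs of \cite{ADMYY21}. Counting chips on edge cuts is the method behind the treewidth and scramble bounds of \cite{DG20,HJJS22}.

\section{Preliminaries}\label{sec:prelim}

We work with compact connected metric graphs, each with a chosen set of vertices. A rational function $f$ is continuous and piecewise linear with integer slopes, and $\ddiv(f)(z)$ is the sum of its outgoing slopes at $z$. We write $R(E)$ for the set of $f$ such that $E+\ddiv(f)\geq 0$. The points of an effective divisor, counted with multiplicity, are its \emph{chips}. A divisor $D$ \emph{covers} an effective divisor $Q$ if $D-Q$ is equivalent to an effective divisor. To \emph{fire} a closed set is to move one chip in each direction that leaves it, all by the same distance. This preserves the divisor class.

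We use three results from the literature.

\begin{theorem}\label{thm:cited}\leavevmode
\begin{enumerate}
\item \cite{Luo11} Suppose that no edge of a metric graph is a loop. A divisor has rank at least $r$ if and only if it covers every effective divisor of degree $r$ supported on the vertices.
\item \cite{HKN13} A divisor on a finite loopless graph has the same rank there as on the metric graph with unit edge lengths.
\item \cite[Lemma 4 and Theorem 6]{HMY12} The set $R(E)$ is closed under taking maxima and adding constants, and is finitely generated under these operations.
\end{enumerate}
\end{theorem}

If $E$ is effective, then $R(E)$ contains the constants. The next lemma is then immediate from the definitions.

\begin{lemma}\label{lem:basic}
Let $E$ be effective, let $f\in R(E)$, and let $Z$ be the set where $f$ attains its maximum.
\begin{enumerate}
\item For $z\in Z$, the absolute values of the slopes of $f$ in the directions leaving $Z$ at $z$ add up to at most $E(z)$, and $(E+\ddiv(f))(z)\leq E(z)$. In particular, a connected set containing no chip of $E$ is either contained in $Z$ or disjoint from it.
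\item Along an edge, the slope of $f$ drops by at most $E(z)$ at each interior point $z$.
\item For all but finitely many $c\in\mathbb R$, the divisor $E+\ddiv(\max(f,c))$ is effective and has a chip in the interior of every edge on which $f$ is above $c$ at one end and below $c$ at the other.
\end{enumerate}
\end{lemma}

It will also be useful to follow individual chips.

\begin{lemma}\label{lem:trajectories}
Let $E$ be effective and $f\in R(E)$. There is a family of $\deg(E)$ paths, some possibly constant, whose starting points form $E$ and whose endpoints form $E+\ddiv(f)$, with the following properties. The function $f$ strictly decreases along each path, and a segment on which $f$ has constant slope $s$ is traversed by exactly $|s|$ paths.
\end{lemma}

\begin{proof}
Subdivide so that $f$ is linear on each edge, and send a flow of size $|s|$ downhill along each edge of slope $s$. This is an acyclic integer flow whose net inflow at $z$ is $\ddiv(f)(z)$. Decompose it into paths, and add constant paths for the remaining chips.
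\end{proof}

We fix such a family and call its members the \emph{trajectories} of $f$. The length of a trajectory is at most the drop of $f$ along it, and all slopes of $f$ are at most $\deg(E)$ in absolute value.

Call an effective divisor \emph{sparse} if it has at most one chip in the interior of each edge.

\begin{lemma}\label{lem:sparse}
Any effective divisor can be made sparse, without removing chips from vertices, by adding the divisor of a function that vanishes at all vertices. If $E$ and $E+\ddiv(f)$ are both sparse, then $f$ is monotone on every edge.
\end{lemma}

\begin{proof}
While some edge has two interior chips, move them apart at equal speeds until one reaches a vertex. For the second statement, note that the slopes of $f$ along an edge take at most two values, which are consecutive integers.
\end{proof}

Finally, we describe the effect of attaching graphs at single points.

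\begin{lemma}\label{lem:pendant}
Let $\Gamma$ be obtained from a metric graph $B$ by attaching metric graphs $T_1,\ldots,T_n$, where $T_i$ meets the rest of $\Gamma$ only in the point $a_i\in B$. Then $B$ has a divisor of degree $\gon_1(\Gamma)$ that covers every point of $B$ and covers $\gon_1(T_i)\,a_i$ for every $i$.
\end{lemma}

\begin{proof}
The retractions of $\Gamma$ onto $B$ and onto $T_i$ preserve effectivity and linear equivalence, since they send $\ddiv(f)$ to the divisor of the restriction of $f$. Take a divisor class of positive rank and degree $\gon_1(\Gamma)$. Its image on $B$ covers every point of $B$.

Choose an effective representative $E$ with the largest possible number $e$ of chips on $T_i$. If another effective representative $E'$ has $e'$ chips on $T_i$, then retracting onto $T_i$ gives $E|_{T_i}\sim E'|_{T_i}+(e-e')a_i$. Hence $E|_{T_i}$ has positive rank on $T_i$, and $e\geq\gon_1(T_i)$. The image of $E$ on $B$ has $e$ chips at $a_i$.
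\end{proof}

Linear equivalences on $B$ or on $T_i$ also hold on $\Gamma$, by extending functions by constants. We use this without further comment.

\section{Prisms with loops}\label{sec:prisms}

Fix $n\geq3$, and let $I$ be either $\{1,\ldots,n\}$ or $\{0,1,\ldots,n\}$. Put $N=|I|$ and $d=N+n$.

\begin{definition}\label{def:prism}
The core $B$ consists of a complete graph on vertices $a_i$ $(i\in I)$, called the \emph{top}, a complete graph on vertices $b_1,\ldots,b_n$, called the \emph{bottom}, and $n$ edges $a_ib_i$ $(1\leq i\leq n)$, called \emph{rungs}. The lengths are arbitrary subject to two conditions.
\begin{enumerate}
\item[(L1)] For $1\leq i\leq n$ there is a unique shortest top edge at $a_i$. If $0\in I$, it is the edge $a_0a_i$. We denote its length by $m_i$.
\item[(L2)] All rungs have the same length $\lambda$, and $\lambda\geq m_i$ for all $i$.
\end{enumerate}
The graph $\Gamma$ is obtained from $B$ by attaching a circle at each of $a_1,\ldots,a_n$.
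\end{definition}

Set $w_0=1$ and $w_i=2$ for $i\geq1$. The divisor $D=\sum_{i\in I}w_ia_i$ has degree $d$.

\subsection{Bounding gonalities from above}

\begin{proposition}\label{prop:upperA}
Let $P=a_1+\cdots+a_n$. On $\Gamma$, the divisor $D$ has rank at least $2$, and $D+P$ has rank at least $3$.
\end{proposition}

\begin{proof}
Let $c_i$ be the point opposite $a_i$ on its circle, so that $2a_i\sim2c_i$. By Theorem~\ref{thm:cited}(1), it suffices to cover divisors supported on the $c_i$ and the vertices of $B$.

Firing the top by $\lambda$ shows that $P\sim b_1+\cdots+b_n$. If $0\in I$, then $P$ covers $a_0$, by firing the complement of the open star of $a_0$. So $P$ covers every vertex of $B$.

For $i\geq1$, the divisor $A_i=D-2a_i$ also covers every vertex of $B$. To see this, fire the complete graph on $\{a_j: j\neq i\}$ by $m_i$. One chip reaches $a_i$, and every other rung has a chip at distance $m_i$ from the top. Each rung now carries a chip, so we can move these $n$ chips down by $\lambda-m_i$. This puts a chip on every $b_j$ with $j\neq i$. Finally, move these $n-1$ chips and the chip on the $i$-th rung towards $b_i$ until one arrives.

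Now consider a pair $p+q$. Suppose first that $p\in\{a_i,c_i\}$ with $i\geq1$, so that $D\sim 2p+A_i$. The divisor $A_i$ covers every vertex of $B$ and every $c_j$ with $j\neq i$. Hence $D$ covers $p+q$, where for the pair $a_i+c_i$ we take $p=c_i$. In the remaining cases $p,q\in\{a_0,b_1,\ldots,b_n\}$. These pairs are covered because $D$ is $2P$ or $2P+a_0$. So $D$ has rank at least $2$.

Let $Q$ be effective of degree $3$. If $Q$ contains a vertex $z$ of $B$, then $P$ covers $z$ and $D$ covers $Q-z$. Otherwise $Q$ is supported on the $c_i$. Since $D\geq 2P\sim2\sum c_i$, we are done unless $Q=3c_i$. In that case $D+P\geq 3a_i+A_i$, which covers $4a_i\sim4c_i$.
\end{proof}

\subsection{Bounding the gonality from below}

\begin{proposition}\label{prop:lowerA}
A divisor on $B$ that covers $w_ia_i$ for every $i\in I$, and covers every $b_j$, has degree at least $d-1$.
\end{proposition}

For the rest of this section, we suppose that $F$ is an effective divisor with these covering properties and $\deg(F)\leq d-2$. We begin with an obstruction to reaching the bottom.

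\begin{claim}\label{claim:bottom}
Let $E$ be an effective divisor with no chips on the bottom and at most $n-2$ chips in the interiors of the rungs. Let $f\in R(E)$ have maximum $0$. Suppose that, for some $j\geq 1$, we have $f(a_j)=0$ and $E(a_j)=0$, and the $j$-th rung has exactly one interior chip. If the $l$-th rung has no interior chip, then $E+\ddiv(f)$ has no chip at $b_l$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:basic}, $f$ vanishes on the $j$-th rung from $a_j$ to the chip, and has slope at least $-1$ from there on. So $f(b_j)>-\lambda$. Let $M$ be the set of $i$ for which $f(b_i)$ is largest, and let $e_i$ be the number of interior chips on the $i$-th rung.

For $i\in M$, the outgoing slope at $b_i$ along the rung is at most $e_i$. Otherwise the slope would stay positive all the way to $a_i$, giving $f(a_i)\geq f(b_i)+\lambda>0$. Since $f$ is convex on each bottom edge, its outgoing slope at $b_i$ towards $b_{i'}$ is at most $0$ if $i'\in M$, and at most $-1$ otherwise. Hence
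\[
0\leq (E+\ddiv(f))(b_i)\leq e_i-(n-|M|)\qquad\text{for all } i\in M.
\]
Summing gives $|M|(n-|M|)\leq n-2$, so $|M|=n$. Now take $i=l$.
\end{proof}

\begin{claim}\label{claim:split}
Let $E\sim F$ be effective, $f\in R(E)$ and $c\in\mathbb R$. Then the number of top vertices at which $f>c$ is $0$, $1$, $N-1$ or $N$.
\end{claim}

\begin{proof}
Suppose not, so that $N\geq4$. Increase $c$ slightly so that Lemma~\ref{lem:basic}(3) applies and no vertex has value $c$. The vertices of $B$ are split into two sides, and $E'=E+\ddiv(\max(f,c))$ has an interior chip on each edge joining the two sides. At least $2(N-2)$ of these edges lie in the top. If the bottom were split as well, there would be at least $2(N-2)+n-1\geq d-1$ such edges. So the bottom lies on one side.

Let $J$ index the top vertices on the other side. Since $|J|\geq 2$, the number of rungs joining the two sides is $|J\setminus\{0\}|\geq 2-(N-n)$. This accounts for at least $2(N-2)+2-(N-n)=d-2$ chips, so equality holds. Thus $E'$ consists of one interior chip on each joining edge. The number of joining rungs is $2-(N-n)$, which lies between $1$ and $n-2$. Choose $j\in J\setminus\{0\}$ and $l\in\{1,\ldots,n\}\setminus J$.

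Removing the chips of $E'$ from $B$ leaves two components, one containing $a_j$ and the other containing $b_l$. Take $g\in R(E')$ with maximum $0$ such that $E'+\ddiv(g)$ has a chip at $b_l$. By Lemma~\ref{lem:basic}(1), the maximum is not attained on the component of $b_l$, and it cannot be attained only at chips. So $g(a_j)=0$, contradicting Claim~\ref{claim:bottom}.
\end{proof}

\begin{claim}\label{claim:centre}
There is an effective divisor $E\sim F$ such that every $f\in R(E)$ attains its maximum at all but at most one of the top vertices.
\end{claim}

\begin{proof}
Say that $f$ \emph{raises} $a_p$ if $f(a_p)>f(a_j)$ for all $j\neq p$. If some function in $R(F)$ raises a top vertex, let $a_p$ be such a vertex. Otherwise, choose $p$ arbitrarily. By Theorem~\ref{thm:cited}(3), there is a pointwise largest $f_0\in R(F)$ with $f_0(a_j)\leq0$ for all $j\neq p$. Since $0\in R(F)$, we have $f_0\geq0$, so $f_0(a_j)=0$ for $j\neq p$. Put $E=F+\ddiv(f_0)$.

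Let $f\in R(E)$, normalised so that $\max_{j\neq p}f(a_j)=0$. Then $f+f_0\leq f_0$, so $f$ attains its maximum at some $a_q$ with $q\neq p$. By Claim~\ref{claim:split}, it remains to show that $f$ does not raise $a_q$.

Suppose that it does. Taking the maximum with a constant and shifting, we obtain $g\in R(E)$ with $t=g(a_q)>0$ and $g=0$ at the other top vertices. Put $s=f_0(a_p)$. If $s=0$, then $f_0+g\in R(F)$ raises $a_q$. By the choice of $p$, some function in $R(F)$ then raises $a_p$, which forces $s>0$. So $s>0$ in any case. For $0<\epsilon<\epsilon'<\min(s,t)$, the function
\[
h=\max(f_0-\epsilon,\ f_0+g-\epsilon',\ 0)\in R(F)
\]
equals $s-\epsilon$ at $a_p$, equals $t-\epsilon'$ at $a_q$, and vanishes at the other top vertices. If $N\geq4$, this contradicts Claim~\ref{claim:split}.

If $N=3$, then $\deg(F)\leq4$. Let $\Lambda\subset\mathbb R$ be the countable group generated by the edge lengths and the distances from the chips of $F$ to the ends of their edges. If $F+\ddiv(h)$ has no chip in the interior of an edge, then the values of $h$ at the ends of that edge are congruent modulo $\Lambda$. Choose $\epsilon,\epsilon'$ so that the three values $h(a_i)$ are pairwise incongruent. Then every path between distinct top vertices contains an edge with an interior chip. This requires three chips on the top. It requires two more, since no edge lies on all three paths $a_ib_ib_ja_j$. We have found five chips, a contradiction.
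\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lowerA}]
Take $E$ as in Claim~\ref{claim:centre}, and let $S=\{i\in I: E(a_i)<w_i\}$. For $i\in S$, choose $f_i\in R(E)$ with maximum $0$ such that $E+\ddiv(f_i)\geq w_ia_i$. Let $Z_i$ be the zero set of $f_i$. By Lemma~\ref{lem:basic}(1) we have $a_i\notin Z_i$, so $Z_i$ contains all the other top vertices. Therefore
\begin{equation}\label{eq:edgeChip}
\text{for $i\in S$ and $j\neq i$, the half-open edge $[a_j,a_i)$ contains a chip of $E$.}
\end{equation}

Suppose first that, for every $i\in S\setminus\{0\}$, the half-open rung $(a_i,b_i]$ contains a chip. Let $S_0=\{i\in S:E(a_i)=0\}$. The vertex $a_i$ and its rung, if it has one, together carry at least $w_i$ chips when $i\notin S_0$, and at least $w_i-1$ chips when $i\in S_0$. By \eqref{eq:edgeChip}, each top edge with both ends indexed by $S_0$ has an interior chip. So
\[
\deg(E)\geq d-|S_0|+\binom{|S_0|}{2}\geq d-1,
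\]
a contradiction.

We may therefore fix $i\in S\setminus\{0\}$ with no chip on $(a_i,b_i]$. Then $b_i\notin Z_i$. Consider the $N-1$ top edges $a_ja_i$, and the $n-1$ paths $P_j=a_jb_jb_i$ with $j\neq0,i$. These $d-2$ paths are edge-disjoint, and each starts in $Z_i$ and ends outside it. Let $r_j\in[a_j,a_i)$ and $s_j\in P_j\setminus\{b_i\}$ be the points at which they first leave $Z_i$. By Lemma~\ref{lem:basic}(1) and the bound on the degree,
\begin{equation}\label{eq:E}
E=\sum_{j\neq i}r_j+\sum_{j\neq0,i}s_j .
\end{equation}
Moreover, no other directions leave $Z_i$, and $f_i$ has slope $-1$ in each of these $d-2$ directions.

If $l\notin S$, then $r_l=a_l$, and also $s_l=a_l$ when $l\neq0$. We claim that $E(a_j)=0$ for $j\in S\setminus\{i\}$. By \eqref{eq:edgeChip}, there is a chip on $[a_i,a_j)$, so $r_j\neq a_j$. Now let $j\neq0$. Since $a_i\in Z_j$ and the closed $i$-th rung has no chips, we have $b_i\in Z_j$. As $a_j\notin Z_j$, the path $P_j$ has a chip other than at $a_j$, so $s_j\neq a_j$. This proves the claim.

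If $S\setminus\{i\}$ contained two indices, the closed top edge joining them would have no chips, contrary to \eqref{eq:edgeChip}. Two cases remain.

\casetitle{A}{$S\subseteq\{0,i\}$}
Put $t=-f_i(a_i)$. On each top edge $a_ja_i$, the function $f_i$ vanishes up to $r_j$ and has slope at least $-1$ afterwards. Hence $t\leq m_i$. The outgoing slope at $a_i$ along this edge is at most $1$, with equality only if the segment from $r_j$ to $a_i$ has length $t$. On every edge other than the shortest, $r_j=a_j$ by (L1), so this segment is longer than $m_i$. The top edges therefore contribute at most $1$ to $\ddiv(f_i)(a_i)$.

The function $f_i$ is convex on the $i$-th rung. A positive outgoing slope at $a_i$ would give $f_i(b_i)\geq\lambda-t\geq0$, whereas $b_i\notin Z_i$. As $E(a_i)=0$, the divisor $E+\ddiv(f_i)$ has at most one chip at $a_i$, a contradiction.

\casetitle{B}{$S=\{i,j\}$ with $j\neq 0$}
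Choose $l\in\{1,\ldots,n\}\setminus\{i,j\}$. Since $P_l$ leaves $Z_i$ at $a_l$ and $(a_l,b_l]$ has no chips, we have $b_l\notin Z_i$. If $b_j\in Z_i$, the edge $b_jb_l$ would contain a further direction leaving $Z_i$. So $b_j\notin Z_i$, and $s_j$ lies in the interior of the $j$-th rung. By \eqref{eq:E}, this is the only chip in the interior of a rung, and the bottom has no chips.

Take $g\in R(E)$ with maximum $0$ such that $E+\ddiv(g)$ has a chip at $b_l$. The bottom and the closed $i$-th rung form a connected set without chips, so $g(a_i)<0$ by Lemma~\ref{lem:basic}(1). Claim~\ref{claim:centre} now gives $g(a_j)=0$, contradicting Claim~\ref{claim:bottom}.
\end{proof}

\section{Cores with many layers}\label{sec:layers}

Fix integers $n>x\geq2$ with $n$ even, so that $n\geq 4$, and put $d=nx$. Split $\{1,\ldots,n\}$ into pairs, and write $i'$ for the partner of $i$.

\begin{definition}\label{def:layers}
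Let $m\geq x$ be an integer. The core $B_m$ has vertices $v_{j,h}$ for $1\leq j\leq n$ and $0\leq h\leq x-1$, and two kinds of edges.
\begin{enumerate}
\item For $h\geq1$, the vertices $v_{j,h-1}$ and $v_{j,h}$ are joined by $x-h$ edges of length $1$. For fixed $j$, these edges form the \emph{fibre} $H_j$, and those with a given $h$ form its $h$-th \emph{bundle}.
\item For $i\neq j$, the vertices $v_{i,h}$ and $v_{j,h}$ are joined by one \emph{row edge}. Its length is $m-h$ if $j=i'$, and $2m$ otherwise.
\end{enumerate}
Put $a_j=v_{j,0}$. The graph $\Gamma_m$ is obtained from $B_m$ by attaching to each $a_j$, at one of its vertices, a copy $T_j$ of the complete graph $K_{x+1}$ with unit lengths.
\end{definition}

We recall two facts about $T_j$. First, the sum of its vertices is equivalent to $(x+1)z$ for each vertex $z$. So $(x+1)a_j$ covers every pair of vertices of $T_j$, and $xa_j$ covers every vertex. Second, $\gon_1(T_j)\geq x$. Indeed, every edge cut has at least $x$ edges. By Lemmas~\ref{lem:basic}(3) and~\ref{lem:sparse}, an effective divisor of degree less than $x$ has only one sparse representative, and this cannot have a chip on every vertex.

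\subsection{Bounding the second gonality from above}

\begin{proposition}\label{prop:upperB}
The divisor $D=x(a_1+\cdots+a_n)$ has rank at least $2$ on $\Gamma_m$.
\end{proposition}

\begin{proof}
Let $\tau$ be the function on $B_m$ that equals $-h$ at $v_{j,h}$ and is linear on edges. Then $D+\ddiv(\tau)=\sum_{j,h} v_{j,h}$, so $D$ covers any two distinct vertices of $B_m$. The function $\max(\tau,-h)$ places $x-h$ chips on $v_{j,h}$, so $D$ covers $2v_{j,h}$ for $h\leq x-2$. To cover $2v_{j,x-1}$, start from $\sum_{j,h} v_{j,h}$ and fire the complement of the open star of $v_{j,x-1}$.

Next, fix $i$ and put $A_i=D-xa_i$. Let $f$ equal $-m$ on $H_i$, equal $\max(-h-t,-m)$ at distance $t$ from $v_{j,h}$ on the row edge to $v_{i,h}$, and equal $\tau$ elsewhere. Then $A_i+\ddiv(f)$ is effective, and the row edges from $H_{i'}$ bring a chip to every vertex of $H_i$. For $j\neq i$, the function $\max(f,-h)$ places a chip on $v_{j,h}$. So $A_i$ covers every vertex of $B_m$, and it also covers every vertex of $T_j$ for $j\neq i$.

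It follows that $D=xa_i+A_i$ covers $p+q$ whenever $p$ is a vertex of $T_i$ and $q$ is a vertex outside $T_i$. It also covers $(x+1)a_i$, and hence every pair of vertices of $T_i$. Now apply Theorem~\ref{thm:cited}(1).
\end{proof}

\subsection{Bounding the gonality from below}

\begin{proposition}\label{prop:lowerB}
For all sufficiently large $m$, a divisor on $B_m$ that covers $xa_j$ for every $j$ has degree at least $d-1$.
\end{proposition}

Suppose that, for infinitely many $m$, there is an effective divisor $F$ of degree at most $d-2$ that covers every $xa_j$. We make the choices below for each such $m$. Passing to subsequences, we may assume that all discrete data are independent of $m$, and that each of the finitely many real quantities considered is either bounded or tends to $\pm\infty$. The words \emph{bounded} and \emph{large} refer to this limit. The functions below have slopes at most $d$, so each varies by a bounded amount on each fibre.

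\begin{claim}\label{claim:deep}
There are sparse divisors $E,E_1,\ldots,E_n$ equivalent to $F$, and functions $g_j$ with $E_j=E+\ddiv(g_j)\geq xa_j$, such that for each $j$ one of the following holds:
\begin{enumerate}
\item $g_j$ is bounded, in which case we call $j$ \emph{shallow};
\item $g_j$ tends to $-\infty$ on $H_j$ and is bounded on the other fibres, in which case we call $j$ \emph{deep}.
\end{enumerate}
\end{claim}

\begin{proof}
We first observe that a function relating two effective representatives of $F$ cannot be higher on two fibres than on two other fibres by a large amount. Otherwise some level would separate $s$ fibres from the other $n-s$, with $2\leq s\leq n-2$. Lemma~\ref{lem:basic}(3) would then give $xs(n-s)\geq 2x(n-2)\geq d$ chips.

Choose $f_j\in R(F)$ with $F+\ddiv(f_j)\geq xa_j$, normalised so that the second largest of the numbers $f_j(a_1),\ldots,f_j(a_n)$ is $0$. By the observation, $f_j$ tends to $-\infty$ on at most one fibre. Each function $\max(f_j,f_l)$ is non-positive at $n-2$ or more of the points $a_i$, so it tends to $+\infty$ on at most one fibre. The same is therefore true of $f=\max(f_1,\ldots,f_n)$.

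Put $E=F+\ddiv(f)$ and $g_j=f_j-f\leq0$. Then $g_j$ is bounded on at least $n-2\geq 2$ fibres, and hence, by the observation, on at least $n-1$. Replace $g_j$ by $\max(g_j,g_j(a_j))$, which does not decrease the number of chips at $a_j$. Now $g_j$ satisfies (1) or (2). Finally, make all the divisors sparse using Lemma~\ref{lem:sparse}. This does not change the functions at vertices, and makes them monotone on edges.
\end{proof}

A chip is \emph{near} $H_j$ if its distance to $H_j$ is bounded, and \emph{far} if it is near no fibre. Let $c_j$ be the number of chips of $E$ near $H_j$. Let $e_{ij}$ be the number of far chips of $E$ on the row edges between $H_i$ and $H_j$. Then
\begin{equation}\label{eq:degree}
\sum_jc_j+\sum_{i<j}e_{ij}\leq d-2 .
\end{equation}
If $l$ is shallow, the trajectories of $g_l$ have bounded length. So $E_l$ gives the same numbers $c_j$ and $e_{ij}$ as $E$, and in particular $c_l\geq x$.

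Let $i$ be deep. We will study the function $f=g_i\in R(E)$, or the function $f=g_i-g_l\in R(E_l)$ with $l$ shallow. In both cases $f$ is monotone on edges and bounded above. Consequently,
\begin{equation}\label{eq:short}
\text{a trajectory of $f$ has bounded length up to any point at which $f$ is bounded.}
\end{equation}

\begin{claim}\label{claim:pay}
For such an $f$ and for $j\neq i$, the $x$ row edges between $H_j$ and $H_i$ are used by $x$ distinct trajectories, one for each edge. Each of them starts near $H_j$ or at a far chip on its edge. In particular,
\begin{equation}\label{eq:pay}
e_{ij}\geq x-c_j\qquad\text{whenever $i$ is deep and $j\neq i$.}
\end{equation}
\end{claim}

\begin{proof}
Choose a generic level $c$ such that $-c$ and $c-f(a_i)$ are both large. On each of the $x$ edges, take a trajectory through the point where $f=c$. These trajectories are distinct, because $f$ strictly decreases along each. The point lies at a large distance from $H_i$. So a trajectory that starts on its edge starts near $H_j$ or at a far chip. Any other passes through $H_j$, and starts near $H_j$ by \eqref{eq:short}.
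\end{proof}

Call $j$ \emph{poor} if $c_j<x$. Poor indices are deep, and by \eqref{eq:degree} there is at least one. Suppose that there are three or more, and arrange them in a cycle. Applying \eqref{eq:pay} to consecutive pairs shows that the far chips make up for all the deficits $x-c_j$, contrary to \eqref{eq:degree}. So there are one or two poor indices, and we exclude these possibilities in turn.

\begin{claim}\label{claim:two}
There cannot be exactly two poor indices.
\end{claim}

\begin{proof}
Suppose that the poor indices are $i$ and $j$. By \eqref{eq:pay} we have $c_i+e_{ij}\geq x$, so \eqref{eq:degree} gives
\begin{equation}\label{eq:spare}
c_j+\sum_{l\neq i,j}(c_l-x+e_{il}+e_{jl})\leq x-2 .
\end{equation}
The $n-2$ summands are non-negative and $n>x$, so one of them vanishes. Thus $c_l=x$ and $e_{il}=e_{jl}=0$ for some $l$. This index $l$ is shallow, as otherwise \eqref{eq:pay} would give $e_{il}\geq x-c_i>0$. Take $f=g_i-g_l\in R(E_l)$. We will find $x-1$ trajectories starting near $H_j$, which contradicts \eqref{eq:spare}.

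The only chips of $E_l$ near $H_l$ are the $x$ chips at $a_l$. By Claim~\ref{claim:pay}, their trajectories run through $H_l$ and leave it along the $x$ row edges to $H_i$, one along each. By \eqref{eq:short}, no other trajectory meets $H_l$. So exactly $x-h$ trajectories use the $h$-th bundle of $H_l$, and each crosses it completely. The $x-h$ edges of the bundle have the same length and the same drop, so each has slope $1$. Therefore $f(v_{l,h})=f(a_l)-h$.

Let $p$ be the least index with $f(v_{j,p+1})<f(v_{j,p})$, or $p=x-1$ if there is none. Put $\eta_h=f(v_{j,h})-f(v_{l,h})$. Then
\begin{equation}\label{eq:eta}
f(v_{j,0})\leq\cdots\leq f(v_{j,p})\qquad\text{and}\qquad \eta_0<\cdots<\eta_p .
\end{equation}
Choose one trajectory on each of the $x-p-1$ edges of the $(p+1)$-th bundle of $H_j$. These are distinct and start near $H_j$.

Next, remove from $\{0,\ldots,p\}$ the index with $\eta_h=0$ if there is one, and remove $p$ otherwise. For each of the remaining $p$ indices $h$, choose a trajectory $\pi_h$ that uses the row edge between $v_{j,h}$ and $v_{l,h}$. This edge has no far chip, and the trajectories from $a_l$ do not use it. So $\pi_h$ starts near $H_j$, by \eqref{eq:short}. It does not cross the edge completely, and on the edge it moves towards $H_j$ if $\eta_h<0$ and away from $H_j$ if $\eta_h>0$.

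It remains to check that the chosen trajectories are distinct. If $\pi_h=\pi_{h'}$ with $h\neq h'$, we may assume that this trajectory enters $H_j$ at $v_{j,h}$ and leaves at $v_{j,h'}$. Then $\eta_h<0<\eta_{h'}$ and $f(v_{j,h})>f(v_{j,h'})$, contradicting \eqref{eq:eta}.

Suppose instead that $\pi_h$ uses the $(p+1)$-th bundle. A trajectory cannot return across this bundle, so $\pi_h$ must first enter $H_j$ at $v_{j,h}$ and then pass through $v_{j,p}$. By \eqref{eq:eta}, this forces $h=p$ and $\eta_p<0$. But in that case the index $p$ was removed. We have therefore found $(x-p-1)+p=x-1$ distinct trajectories.
\end{proof}

\begin{claim}\label{claim:one}
There cannot be exactly one poor index.
\end{claim}

\begin{proof}
Suppose that $i$ is the only poor index. Its partner $i'$ is shallow, since otherwise $c_i+e_{ii'}\geq x$, contrary to \eqref{eq:degree}. Take $f=g_i-g_{i'}\in R(E_{i'})$. Call a trajectory \emph{foreign} if it starts near a fibre other than $H_i$ and $H_{i'}$. At least $(n-2)x$ trajectories are foreign, so at most $2x-2$ are not.

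Let $\ell_h$ be the row edge from $v_{i',h}$ to $v_{i,h}$, and let $L$ be the union of $H_i$, $H_{i'}$ and the edges $\ell_h$. Trajectories run along $\ell_h$ only towards $H_i$, and each uses at most one of these edges. Those that do use one are not foreign, by \eqref{eq:short}. Compare the length of $\ell_h$ with the drop of $f$ along it by setting
\[
\theta_h=(m-h)-\bigl(f(v_{i',h})-f(v_{i,h})\bigr).
\]
If $\theta_h<0$, then $f$ has slope at least $2$ in absolute value somewhere on $\ell_h$, so at least two trajectories use $\ell_h$. If $\theta_h=0$, at most one trajectory crosses $\ell_h$ completely. If $\theta_h>0$, none does.

We cannot have $\theta_h<0$ for all $h$, as this would give $2x$ trajectories that are not foreign. Let $p$ be the least index with $\theta_p\geq0$. Then $\max f-\min f$ exceeds $m$ by at most a bounded amount. All edges leaving $L$ have length $2m$, so no foreign trajectory meets $L$, and no trajectory leaves $L$ and returns. It now suffices to find $2x-1$ trajectories that meet $L$.

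We define two sets of trajectories $\mathcal A$ and $\mathcal B$ with $|\mathcal A|+|\mathcal B|\geq2(x-p)$. If $p=0$, let $\mathcal A$ consist of those starting at $a_{i'}$, and $\mathcal B$ of those ending at $a_i$. Each set has at least $x$ members.

If $p\geq1$, let $\mathcal A$ consist of those that use the $p$-th bundle of $H_{i'}$ heading towards $v_{i',p}$. Let $\mathcal B$ consist of those that use the $p$-th bundle of $H_i$ heading towards $v_{i,p-1}$. Put
\[
u=f(v_{i',p-1})-f(v_{i',p}),\qquad w=f(v_{i,p})-f(v_{i,p-1}).
\]
Then $u+w-1=\theta_p-\theta_{p-1}>0$. So either $u$ and $w$ are both positive, or one of them exceeds $1$. Each bundle has $x-p$ edges of length $1$, and in both cases the inequality $|\mathcal A|+|\mathcal B|\geq2(x-p)$ follows.

A trajectory in $\mathcal A\cap\mathcal B$ runs from $v_{i',p}$ to $v_{i',q}$ for some $q\geq p$, crosses $\ell_q$ completely, and runs from $v_{i,q}$ to $v_{i,p}$. Along the way, $f$ drops by at least $q-p$ in each of the two fibres. Hence
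\[
0\geq\theta_q\geq\theta_p-(q-p)+2(q-p)\geq q-p .
\]
So $q=p$ and $\theta_p=0$, and there is at most one such trajectory.

Finally, no member of $\mathcal A\cup\mathcal B$ uses an edge $\ell_h$ with $h<p$, since it would have to run along a $p$-th bundle in both directions. These $p$ edges carry at least $2p$ further trajectories. In total, at least $2(x-p)-1+2p=2x-1$ trajectories meet $L$, a contradiction.
\end{proof}

This completes the proof of Proposition~\ref{prop:lowerB}.

\section{Proof of the main theorems}\label{sec:proofs}

We first pass from metric graphs to finite graphs.

\begin{lemma}\label{lem:finite}
Let $\Gamma$ be a metric graph with integer edge lengths and $\gon_1(\Gamma)\geq k$. Suppose that $\Gamma$ has a divisor $D$ of degree $k+1$ and rank at least $2$ supported on its vertices. Let $G$ be the graph obtained by cutting $\Gamma$ into edges of length $1$, and assume that $G$ is loopless. Then $\Gamma$, $G$ and all uniform subdivisions of $G$ are gonality-tight of gonality $k$.
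\end{lemma}

\begin{proof}
Ranks on a metric graph are unchanged by rescaling. By Theorem~\ref{thm:cited}(2), each of these graphs has gonality at least $k$, and $D$ has rank at least $2$ on each. Removing a chip from $D$ gives $\gon_1=k$, and then $\gon_2=k+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Write $k=2n-1$ or $k=2n$ with $n\geq3$, and take $N=n$ or $N=n+1$ respectively, so that $d=k+1$. In Definition~\ref{def:prism}, give the edge $a_ia_j$ length $i+j$, the rungs length $n+1$, the bottom edges length $1$ and the circles length $3$. Conditions (L1) and (L2) hold, and cutting $\Gamma$ into unit edges gives a simple graph $G$. Its genus is
\[
\binom N2+\binom n2+2n-(N+n)+1=
\begin{cases}
n^2-n+1&\text{if }N=n,\\
n^2&\text{if }N=n+1,
\end{cases}
\]
which equals $\lceil k^2/4\rceil$.

A circle has gonality $2$, so Lemma~\ref{lem:pendant} and Proposition~\ref{prop:lowerA} give $\gon_1(\Gamma)\geq k$. Proposition~\ref{prop:upperA} and Lemma~\ref{lem:finite} then give the first two gonalities. The divisor $D+P$ is supported on the vertices, has rank at least $3$, and has degree $d+n=\lfloor\frac32(k+1)\rfloor$. This bounds the third gonality. \qed

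\subsection{Proof of Theorem~\ref{thm:B}}

Take $m$ large enough for Proposition~\ref{prop:lowerB}. Since $\gon_1(T_j)\geq x$, Lemma~\ref{lem:pendant} gives $\gon_1(\Gamma_m)\geq nx-1$. By Proposition~\ref{prop:upperB}, Lemma~\ref{lem:finite} applies with $k=nx-1$.

The core has $nx$ vertices and $x\binom n2+n\binom x2$ edges, and each $T_j$ has genus $\binom x2$. Therefore
\[
g=x\binom n2+2n\binom x2-nx+1=\tfrac12\,nx(n+2x-5)+1 .
\]
For $n=2x$ we have $k=2x^2-1$ and $g=4x^3-5x^2+1<4x^3-3x\leq\sqrt2\,k^{3/2}$. \qed

\medskip

We close with the smallest values of $k$.

\begin{example}
The lengths in Figure~\ref{fig:prism} satisfy (L1) and (L2) with $N=n=3$. Giving the bottom edges length $1$ and the circles length $3$ produces a simple planar graph $G$ with $18$ vertices, genus $7$, and first two gonalities $5$ and $6$. If a divisor $Q$ of degree $8$ had rank at least $3$, then by Riemann--Roch $K_G-Q$ would have degree $4$ and positive rank. So $\gon_3(G)\geq9$. Riemann--Roch also gives $\gon_6(G)=12$, and $\gon_r(G)=r+7$ for $r\geq7$. The gonality sequence is therefore
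\[
5,\ 6,\ 9,\ 10,\ 11,\ 12,\ 14,\ 15,\ \ldots,
\]
while that of a smooth plane sextic begins $5,6,10,11,12,15$.
\end{example}

\begin{remark}\label{rem:small}
Let $G$ be gonality-tight of gonality $k\leq3$, and let $D$ have degree $k+1$ and rank $2$. If $K_G-D$ is not equivalent to an effective divisor, then Riemann--Roch gives $g=k-1$. This equals $\binom k2$ for $k\leq2$. It is impossible for $k=3$, because a graph of genus $2$ has gonality $2$.

Otherwise, Clifford's inequality forces $k=3$ and holds with equality. Since $G$ is not hyperelliptic, Clifford's theorem for graphs \cite{Cop16} gives $D\sim K_G$, so $g=3$. In each case the rest of the conjecture follows from Riemann--Roch.
\end{remark}

\begin{thebibliography}{ADMYY21}

\bibitem[ABBR15]{ABBR15}
O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff, \emph{Lifting harmonic morphisms II: tropical curves and metrized complexes}, Algebra Number Theory \textbf{9} (2015), 267--315.

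\bibitem[ADMYY21]{ADMYY21}
I.~Aidun, F.~Dean, R.~Morrison, T.~Yu and J.~Yuan, \emph{Gonality sequences of graphs}, SIAM J. Discrete Math. \textbf{35} (2021), 814--839.

\bibitem[Bak08]{Bak08}
M.~Baker, \emph{Specialization of linear systems from curves to graphs}, Algebra Number Theory \textbf{2} (2008), 613--653.

\bibitem[BN07]{BN07}
M.~Baker and S.~Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. \textbf{215} (2007), 766--788.

\bibitem[Cop16]{Cop16}
M.~Coppens, \emph{Clifford's theorem for graphs}, Adv. Geom. \textbf{16} (2016), 389--400.

\bibitem[CP17]{CP17}
F.~Cools and M.~Panizzut, \emph{The gonality sequence of complete graphs}, Electron. J. Combin. \textbf{24} (2017), Paper 4.1.

\bibitem[DG20]{DG20}
J.~van Dobben de Bruyn and D.~Gijswijt, \emph{Treewidth is a lower bound on graph gonality}, Algebr. Comb. \textbf{3} (2020), 941--953.

\bibitem[DL25]{DL25}
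\v S.~Dropulji\'c and Y.~Len, \emph{On gonality-tight graphs}, arXiv preprint, November 2025.

\bibitem[FJKO24]{FJKO24}
A.~Fessler, D.~Jensen, E.~Kelsey and N.~Owen, \emph{On the semigroup of graph gonality sequences}, Australas. J. Combin. \textbf{88} (2024), 343--361.

\bibitem[HJJS22]{HJJS22}
M.~Harp, E.~Jackson, D.~Jensen and N.~Speeter, \emph{A new lower bound on graph gonality}, Discrete Appl. Math. \textbf{309} (2022), 172--179.

\bibitem[HKN13]{HKN13}
J.~Hladk\'y, D.~Kr\'al' and S.~Norine, \emph{Rank of divisors on tropical curves}, J. Combin. Theory Ser. A \textbf{120} (2013), 1521--1538.

\bibitem[HMY12]{HMY12}
C.~Haase, G.~Musiker and J.~Yu, \emph{Linear systems on tropical curves}, Math. Z. \textbf{270} (2012), 1111--1140.

\bibitem[Luo11]{Luo11}
Y.~Luo, \emph{Rank-determining sets of metric graphs}, J. Combin. Theory Ser. A \textbf{118} (2011), 1775--1793.

\bibitem[Spe]{Spe}
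N.~Speeter, \emph{The gonality of rook graphs}, arXiv preprint.

\end{thebibliography}

\end{document}
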